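\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Variation of the bilinear Hilbert transform]{A Short Proof of the Variational Estimates for the Bilinear Hilbert Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Zeng and Fan that the $q$-variation of the sharply truncated bilinear Hilbert transform maps $L^r\times L^s$ into $L^p$ for $q>2$, $1<r,s<\infty$ and $1/p=1/r+1/s<3/2$. The proof shows that the difference between the sharp and a smooth truncation satisfies this bound even for $q=2$.
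\end{abstract}

\maketitle

\section{Introduction}

Variational inequalities go back to the work of L\'epingle \cite{Lep} on martingales and of Bourgain \cite{Bou} on ergodic averages. For the truncated Hilbert transform they are due to Campbell, Jones, Reinhold and Wierdl \cite{CJRW}; see \cite{JSW} for more on the linear theory. This paper concerns the truncations
\[
H_\varepsilon(f,g)(x)=\int_{|y|>\varepsilon}f(x-y)g(x+y)\,\frac{dy}{y}
\]
of the bilinear Hilbert transform $H=\lim_{\varepsilon\to0}H_\varepsilon$. Throughout, the exponents satisfy
\begin{equation}\label{eq:exp}
1<r,s<\infty,\qquad \frac1p=\frac1r+\frac1s,\qquad p>\frac23 .
\end{equation}
In this range, Lacey and Thiele \cite{LT1,LT2} proved that $H$ maps $L^r\times L^s$ into $L^p$, and Lacey \cite{Lacey} proved the same for $\sup_\varepsilon|H_\varepsilon|$. An oscillation inequality was obtained by Demeter \cite{Dem}. For $H$ itself, a recent preprint of Alves and Grafakos \cite{AG} reaches all $p>1/2$.

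For $1\le q<\infty$, the $q$-variation of a function $G$ on an interval $J$ is
\[
V_q\big(G(t):t\in J\big)=\sup_{\substack{t_0<\dots<t_n\\ t_k\in J}}\Big(\sum_{k=0}^{n-1}|G(t_{k+1})-G(t_k)|^q\Big)^{1/q}.
\]
We write $V_q(G)$ when $J=\R$. Do, Oberlin and Palsson \cite{DOP} proved $q$-variation estimates with $q>2$ for bilinear operators with smooth cutoffs. For bilinear averages with a sharp cutoff they needed $q$ to be large, and Becker and Durcik \cite{BD} reached $1/q<\min\{1/2,\,3/2-1/p\}$. Zeng and Fan \cite{ZF} removed the second restriction and deduced the following theorem. Our purpose is to give a simpler proof of it.

\begin{thm}[Zeng--Fan]\label{thm:main}
Assume \eqref{eq:exp} and let $q>2$. For all $f\in L^r(\R)$ and $g\in L^s(\R)$,
\[
\big\|V_q\big(H_\varepsilon(f,g):\varepsilon>0\big)\big\|_{L^p}\le C_{p,q,r,s}\|f\|_{L^r}\|g\|_{L^s}.
\]
\end{thm}

We first reduce to nonnegative test functions. For $L,\varepsilon>0$, the substitution $z=x-y$ gives
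\[
\int_{-L}^L\int_{|y|>\varepsilon}|f(x-y)g(x+y)|\,\frac{dy}{|y|}\,dx
\le C_{L,\varepsilon}\int_\R\frac{|f(z)|}{1+|z|}\int_{-L}^L|g(2x-z)|\,dx\,dz.
\]
By H\"older's inequality, $H_\varepsilon$ is therefore continuous from $L^r\times L^s$ to $L^1_{\mathrm{loc}}$. It also follows that $H_\varepsilon(f,g)(x)$ is continuous in $\varepsilon$ for almost every $x$, so the variation can be computed over rational $\varepsilon$. By bilinearity, density and Fatou's lemma, \emph{we may and do assume from now on that $f,g\in C_c^\infty(\R)$ are nonnegative}.

Fix a smooth even function $\phi$ of integral one which is positive on $(-1,1)$ and zero elsewhere, and put
\[
\Phi(t)=\int_{-\infty}^t\phi,\qquad \chi(u)=\Phi(\log_2|u|),\qquad \chi(0)=0.
\]
Then $\chi$ is smooth, vanishes for $|u|\le1/2$, and equals $1$ for $|u|\ge2$. We have
\begin{equation}\label{eq:split}
H_\varepsilon(f,g)=H^\chi_\varepsilon(f,g)+E_\varepsilon(f,g)-E_\varepsilon(g,f),
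\end{equation}
where the smooth truncation and the one-sided error term are
\begin{align*}
H_\varepsilon^\chi(f,g)(x)&=\int_\R f(x-y)g(x+y)\chi(y/\varepsilon)\,\frac{dy}{y},\\
E_\varepsilon(f,g)(x)&=\int_0^\infty f(x-y)g(x+y)\big(1_{\{y>\varepsilon\}}-\chi(y/\varepsilon)\big)\,\frac{dy}{y}.
\end{align*}
Since $p>1/2$, the functional $\|\cdot\|_{L^p}^{1/2}$ is subadditive. As $V_q\le V_2$, Theorem~\ref{thm:main} follows from \eqref{eq:split} and Theorems~\ref{thm:smooth} and~\ref{thm:error} below.

As in \cite{ZF}, the smooth truncation is covered by \cite{DOP}, and the work lies in the error term. In the variable $v=\log_2\varepsilon$, this term is the convolution of a nonnegative function with a fixed kernel, which we split into Littlewood--Paley pieces. The shifted estimate of \cite{BD} controls the $\ell^2$ norm of each piece sampled at one point per unit interval. We would like to control its $L^2(dv)$ norm, but Minkowski's inequality gives this only for $p\ge2$. For general $p$, random sample points give the $L^2$ bound outside an open set of scales of measure at most $4$. The endpoints of each component of this set lie outside it, and positivity turns the bounds at an endpoint into an $L^1$ bound on the component. This is enough to estimate the $2$-variation.

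We quote three results, Theorems~\ref{thm:DOP}, \ref{thm:Lacey} and~\ref{thm:BD}, which supply the time-frequency analysis. All three are also used in \cite{ZF}, and none of them concerns the variation of a sharp cutoff. The idea of combining independent random choices at different dyadic scales with positivity is due to Zeng and Fan \cite[Section~3]{ZF}. They implement it through a counting lemma for arrays, proved by a dyadic stopping time, pigeonholing and two second moment arguments. The argument on components takes the place of that lemma. We also do without their shifted maximal estimate, their two Fourier series discretizations, the reduction to bilinear averages, the splitting into long and short variations, and the long variation theorem of \cite{BD}. Among the other ingredients, the decomposition of a sharp cutoff into shifted bumps is adapted from \cite{DKST,BD}, and the use of Lacey's maximal theorem for powers of $f$ and $g$ comes from \cite[Section~2]{DOP}.

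Section~2 treats the smooth truncation and Section~3 the error term. Section~4, which is not needed for Theorem~\ref{thm:main}, records what the proof gives for bilinear averages. Implicit constants may depend on the exponents and on fixed bump functions, but never on $f$, $g$, $x$ or $m$.

\section{Variational estimates for the smooth truncation}

The bound for $H_\varepsilon^\chi$ requires only a computation with the Fourier transform of its kernel.

\begin{thm}\label{thm:smooth}
Assume \eqref{eq:exp} and let $q>2$. Then
\[
\big\|V_q\big(H^\chi_\varepsilon(f,g):\varepsilon>0\big)\big\|_{L^p}\lesssim\|f\|_{L^r}\|g\|_{L^s}.
\]
\end{thm}

We normalize $\widehat K(\xi)=\int K(u)e^{-2\pi i\xi u}\,du$ and write
\[
B_t(K;f,g)(x)=\int_\R f(x-tu)g(x+tu)K(u)\,du.
\]

\begin{thm}[{Do--Oberlin--Palsson \cite[Theorem~1.3]{DOP}}]\label{thm:DOP}
Assume \eqref{eq:exp} and let $q>2$. Suppose that $K\in L^2(\R)$ satisfies, for all $\xi\ne0$ and $n\ge1$,
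\[
|\widehat K(\xi)|\lesssim\min\{1,|\xi|^{-1}\},\qquad
|\widehat K^{(n)}(\xi)|\lesssim_n\min\{|\xi|^{1-n},|\xi|^{-1-n}\}.
\]
Then $\|V_q(B_t(K;f,g):t>0)\|_{L^p}\lesssim_K\|f\|_{L^r}\|g\|_{L^s}$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
We have $H^\chi_\varepsilon(f,g)=B_\varepsilon(K;f,g)$ with $K(u)=\chi(u)/u$. Since $uK(u)=1-(1-\chi(u))$, the derivative of $\widehat K$ agrees away from the origin with the Schwartz function $2\pi i\,\widehat{1-\chi}$. This gives the required bounds for $n\ge1$, and shows that $\widehat K$ is bounded on $0<|\xi|\le1$. Finally, $|\widehat K(\xi)|\lesssim|\xi|^{-1}$ because $K'\in L^1$. Thus Theorem~\ref{thm:DOP} applies.
\end{proof}

\section{Variational estimates for the error term}

For the error term we prove an estimate at the exponent $q=2$.

\begin{thm}\label{thm:error}
Assume \eqref{eq:exp}. Then
\[
\big\|V_2\big(E_\varepsilon(f,g):\varepsilon>0\big)\big\|_{L^p}\lesssim\|f\|_{L^r}\|g\|_{L^s}.
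\]
\end{thm}

The proof uses the following two theorems, which hold for all exponents satisfying \eqref{eq:exp}.

\begin{thm}[Lacey \cite{Lacey}]\label{thm:Lacey}
The operator
\[
\mathcal M(f_1,f_2)(x)=\sup_{t>0}\frac1{2t}\int_{-t}^t|f_1(x-y)f_2(x+y)|\,dy
\]
is bounded from $L^r(\R)\times L^s(\R)$ to $L^p(\R)$.
\end{thm}

\begin{thm}[{Becker--Durcik \cite[Theorem~1.1]{BD}}]\label{thm:BD}
Let $m\ge0$ be an integer. For $j$ in a finite subset of $\Z$, let $\tau_j\in[2^m,2^{m+1}]$ be an integer, and let $\theta_j$ be a smooth function of mean zero with $|u-\tau_j|^a|\theta_j^{(b)}(u)|\le1$ for all $u\in\R$ and $0\le a,b\le100$. Then
\[
\Big\|\sum_jB_{2^j}(\theta_j;f,g)\Big\|_{L^p}\le C_{p,r,s}(m+1)^4\|f\|_{L^r}\|g\|_{L^s}.
\]
\end{thm}

We pass to the logarithm of the scale by setting
\[
F_x(v)=f(x-2^v)g(x+2^v)\ge0,\qquad v\in\R.
\]
Let $\psi(t)=\Phi(2t)-\Phi(t)$. This function is smooth, odd and supported in $[-1,1]$, so both $\psi$ and $\psi'$ have mean zero. For a continuous function $F$ and an integer $m\ge0$, define
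\begin{align*}
P_mF(v)&=\int_\R F(v+2^{-m}t)\phi(t)\,dt,\\
Q_mF(v)&=\int_\R F(v+2^{-m}t)\psi(t)\,dt,\\
\Delta_mF(v)&=\int_\R F(v+2^{-m}t)\psi'(t)\,dt.
\end{align*}
Changes of variables show that
\begin{equation}\label{eq:ident}
\Delta_mF=P_{m+1}F-P_mF=-(2^{-m}Q_mF)'.
\end{equation}
The sums $\sum_{0\le m<n}\psi(2^mt)=\Phi(2^nt)-\Phi(t)$ converge boundedly to $1_{\{t>0\}}-\Phi(t)$ for $t\neq0$. Substituting $y=2^{v+t}$ in the definition of the error term, we obtain
\begin{equation}\label{eq:series}
E_{2^v}(f,g)(x)=(\log2)\sum_{m\ge0}2^{-m}Q_mF_x(v).
\end{equation}

Our first lemma is Theorem~\ref{thm:BD} written in the variable $v$.

\begin{lem}\label{lem:square}
Let $\theta$ be smooth, of mean zero and supported in $[-1,1]$. Uniformly in $m\ge0$ and in the choice of points $v_j\in[j,j+1)$, $j\in\Z$,
\[
\bigg\|\Big(\sum_{j\in\Z}\Big|\int_\R F_x(v_j+2^{-m}t)\theta(t)\,dt\Big|^2\Big)^{1/2}\bigg\|_{L^p(dx)}\lesssim(m+1)^4\|f\|_{L^r}\|g\|_{L^s}.
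\]
\end{lem}

\begin{proof}
Put $N=2^m$, $c_j=N2^{v_j-j}\in[N,2N)$ and $t_j(u)=N\log_2(u/c_j)$. The substitution $t=t_j(u)$ turns the $j$th integral into $B_{2^{j-m}}(\theta_j;f,g)(x)$, where
\[
\theta_j(u)=\theta(t_j(u))\,t_j'(u)\quad(u>0),\qquad \theta_j(u)=0\quad(u\le0).
\]
In particular $\int\theta_j=\int\theta=0$. On the support of $\theta_j$ we have $u\ge N/2$ and $|u-c_j|\le c_j(2^{1/N}-1)\le2$. There $|t_j^{(n)}(u)|\lesssim_nNu^{-n}\lesssim_n1$ for all $n\ge1$. Hence, after division by a constant depending only on $\theta$, the functions $\pm\theta_j$ satisfy the hypotheses of Theorem~\ref{thm:BD} with $\tau_j=\lfloor c_j\rfloor$. Apply that theorem, with the index shifted by $m$, to finite sums with random signs. Khintchine's inequality and monotone convergence finish the proof.
\end{proof}

Now let the points $v_j$ be independent random variables, with $v_j$ uniformly distributed on $[j,j+1)$. For a continuous function $a\ge0$ on $\R$, put
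\[
W(a)=\Big(\mathbb E\Big[\Big(\sum_{j\in\Z}a(v_j)^2\Big)^{p/2}\Big]\Big)^{1/p}.
\]
The next lemma says that $W(a)$ controls the $L^2$ norm of $a$ outside a set of bounded measure. It is an elementary case of the classical comparison between independent and disjointly supported functions; see Johnson and Schechtman \cite{JS}.

\begin{lem}\label{lem:sample}
If $2^{1/p}W(a)<\lambda<\infty$, then $\int_\R\min\{a,\lambda\}^2\le4\lambda^2$.
\end{lem}

\begin{proof}
By homogeneity let $\lambda=1$, and put $S=\sum_ja(v_j)^2$. Chebyshev's inequality gives $\mathbb P(S\le1)\ge1/2$. By independence and the inequality $t\le e^{t-1}$,
\[
\frac1{2e}\le\mathbb E\,e^{-S}=\prod_{j\in\Z}\int_j^{j+1}e^{-a^2}\le\exp\Big(-\int_\R\big(1-e^{-a^2}\big)\Big).
\]
Thus $\int(1-e^{-a^2})\le2$. It remains to note that $\min\{t,1\}\le2(1-e^{-t})$ for $t\ge0$.
\end{proof}

We shall apply this to the function
\[
R_mF=|Q_mF|+\sum_{k=0}^m|\Delta_kF|.
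\]
The last lemma is deterministic. It uses the positivity of $F$ to handle the set on which $R_mF$ is large.

\begin{lem}\label{lem:key}
Let $F\ge0$ be continuous, and let $m\ge0$, $0<\gamma<1$ and $\lambda>0$. Suppose that
\[
\sup_{v\in\R}\Big(\int_v^{v+2}F^{1/\gamma}\Big)^\gamma\le\lambda
\qquad\text{and}\qquad
\int_\R\min\{R_mF,\lambda\}^2\le4\lambda^2.
\]
Then $V_2(2^{-m}Q_mF)\lesssim2^{-m(1-\gamma)/2}\lambda$.
\end{lem}

\begin{proof}
Again let $\lambda=1$. By the first hypothesis and H\"older's inequality, $\int_JF\le|J|^{1-\gamma}$ for every interval $J$ of length at most $2$. Consequently
\[
P_0F\lesssim1,\qquad |Q_mF|\lesssim2^{\gamma m}.
\]
The second hypothesis says that the open set $\Omega=\{R_mF>1\}$ satisfies
\[
|\Omega|+\int_{\R\setminus\Omega}(R_mF)^2\le4.
\]

We estimate $\Delta_mF$ on $\Omega$ by the reasoning behind Stein's reverse weak type inequality \cite{Stein}. Let $I=(c,c+\ell)$ be a component of $\Omega$. Since $c\notin\Omega$, telescoping in \eqref{eq:ident} gives
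\[
P_kF(c)\le P_0F(c)+R_mF(c)\lesssim1,\qquad 0\le k\le m.
\]
It follows that
\[
\int_{c-\delta}^{c+\delta}F\lesssim\delta\qquad\text{for all }\delta\ge2^{-m}.
\]
Indeed, if $\delta\le1/2$, choose $0\le k<m$ with $2^{-k-2}<\delta\le2^{-k-1}$. Since $F\ge0$ and $\phi\gtrsim1$ on $[-1/2,1/2]$, the integral is $\lesssim2^{-k}P_kF(c)\lesssim\delta$. If $\delta>1/2$, cover the interval by $O(\delta)$ unit intervals. Taking $\delta=\ell+2^{-m}$ and using Fubini's theorem, we find
\begin{align*}
\int_I|\Delta_mF|&\lesssim2^m\int_I\int_{|w-v|\le2^{-m}}F(w)\,dw\,dv\\
&\le2^m\min\{\ell,2^{1-m}\}\int_{c-\delta}^{c+\delta}F\lesssim\ell.
\end{align*}
Summation over the components yields $\int_\Omega|\Delta_mF|\lesssim|\Omega|\le4$.

Real numbers $a,b$ satisfy $|a-b|^2\le2\big|a|a|-b|b|\big|$. For a real $C^1$ function $G$ this gives the familiar bound (compare \cite{JSW})
\[
V_2(G)^2\le2V_1(G|G|)\le4\int_\R|GG'|.
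\]
We take $G=2^{-m}Q_mF$, so that $G'=-\Delta_mF$, and conclude that
\[
V_2(G)^2\lesssim2^{-m}\Big(\int_{\R\setminus\Omega}(R_mF)^2+2^{\gamma m}\int_\Omega|\Delta_mF|\Big)\lesssim2^{-m(1-\gamma)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:error}]
Choose $\gamma<1$ so close to $1$ that $\gamma r$, $\gamma s$ and $\gamma p$ still satisfy \eqref{eq:exp}, and put
\[
\lambda_m(x)=\sup_{v\in\R}\Big(\int_v^{v+2}F_x^{1/\gamma}\Big)^\gamma+2^{1/p}W(R_mF_x).
\]
Lemmas~\ref{lem:sample} and~\ref{lem:key}, applied with any $\lambda>\lambda_m(x)$, show that
\[
V_2(2^{-m}Q_mF_x)\lesssim2^{-m(1-\gamma)/2}\lambda_m(x).
\]
Returning to the variable $y$, we see that the first term of $\lambda_m(x)$ is at most a constant times $\mathcal M(f^{1/\gamma},g^{1/\gamma})(x)^\gamma$. By Theorem~\ref{thm:Lacey} with exponents $\gamma r,\gamma s,\gamma p$, its $L^p$ norm is $\lesssim\|f\|_{L^r}\|g\|_{L^s}$. For the second term, fix the points $v_j$ and apply Lemma~\ref{lem:square} to each of the $m+2$ summands of $R_mF_x$. Subadditivity of $\|\cdot\|_{L^p}^{1/2}$ gives
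\[
\Big\|\Big(\sum_{j\in\Z}R_mF_x(v_j)^2\Big)^{1/2}\Big\|_{L^p(dx)}\lesssim(m+1)^6\|f\|_{L^r}\|g\|_{L^s}.
\]
Taking the expectation of the $p$th power and using Tonelli's theorem, we obtain the same bound for $\|W(R_mF_x)\|_{L^p(dx)}$, and hence for $\|\lambda_m\|_{L^p}$. By \eqref{eq:series},
\[
\big\|V_2\big(E_\varepsilon(f,g):\varepsilon>0\big)\big\|_{L^p}^{1/2}
\lesssim\sum_{m\ge0}2^{-m(1-\gamma)/4}(m+1)^3\big(\|f\|_{L^r}\|g\|_{L^s}\big)^{1/2},
\]
and the series converges. This proves Theorem~\ref{thm:error}, and with it Theorem~\ref{thm:main}.
\end{proof}

\section{Variational estimates for the bilinear averages}

The same argument applies to the averages
\[
A_t(f,g)(x)=\frac1t\int_0^tf(x-y)g(x+y)\,dy.
\]
Part (a) below is \cite[Theorem~3.1]{ZF}. Part (b) is \cite[Theorem~1.8]{BD}, for finite $r$ and $s$, without the hypothesis $1/q<3/2-1/p$, whose necessity Becker and Durcik left open.

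\begin{thm}
Assume \eqref{eq:exp}. The following operators are bounded from $L^r(\R)\times L^s(\R)$ to $L^p(\R)$:
\begin{enumerate}
\item[(a)] $V_q(A_t(f,g):t>0)$, for every $q>2$;
\item[(b)] $\big(\sum_{j\in\Z}V_q(A_t(f,g):2^j\le t\le2^{j+1})^2\big)^{1/2}$, for every $q>1$.
\end{enumerate}
\end{thm}

\begin{proof}
As in Section~1, it suffices to treat nonnegative $f,g\in C_c^\infty$. Let $K_0=\chi'1_{(0,\infty)}\in C_c^\infty$. Differentiation gives
\[
\partial_t\big(tE_t(f,g)(x)\big)=E_t(f,g)(x)+B_t(K_0;f,g)(x)-f(x-t)g(x+t).
\]
Since $E_t(f,g)$ is bounded, integration from $0$ to $t$ yields
\begin{equation}\label{eq:avg}
A_t(f,g)=-E_t(f,g)+\int_0^1\big(E_{ut}(f,g)+B_{ut}(K_0;f,g)\big)\,du.
\end{equation}
The variation over $t>0$ is a dilation invariant seminorm, so (a) follows from Theorems~\ref{thm:DOP} and~\ref{thm:error}.

For (b) we may assume $1<q\le2$. Put $S_q(G)^2=\sum_{j\in\Z}V_q(G(v):j\le v\le j+1)^2$. A translation of $G$ increases the seminorm $S_q(G)$ by a factor of at most $2$. By \eqref{eq:avg}, it therefore suffices to bound $S_q$ in $L^p(dx)$ for the two functions $v\mapsto E_{2^v}(f,g)(x)$ and $v\mapsto B_{2^v}(K_0;f,g)(x)=P_0F_x(v)$.

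For the first, use $G|G|^{q-1}$ in place of $G|G|$ at the end of the proof of Lemma~\ref{lem:key}. With $\lambda=1$ and $J=[j,j+1]$, H\"older's inequality gives
\begin{align*}
V_q\big(G(v):v\in J\big)^q&\lesssim\int_J|G|^{q-1}|G'|\\
&\lesssim2^{-m(1-\gamma)(q-1)}\bigg[\Big(\int_{J\setminus\Omega}(R_mF)^2\Big)^{q/2}+\int_{J\cap\Omega}|\Delta_mF|\bigg].
\end{align*}
Raise this to the power $2/q\ge1$ and sum over $j$. Under the hypotheses of that lemma we obtain $S_q(2^{-m}Q_mF)\lesssim2^{-m(1-\gamma)(1-1/q)}\lambda$, and we sum in $m$ as in the proof of Theorem~\ref{thm:error}.

For the second, let $a_x=|(P_0F_x)'|$. Then $\|a_x\|_{L^\infty}\lesssim\mathcal M(f,g)(x)$, so Lemma~\ref{lem:sample} gives
\[
S_q(P_0F_x)\le\|a_x\|_{L^2}\lesssim\mathcal M(f,g)(x)+W(a_x).
\]
The right side obeys the required $L^p$ bound by Theorem~\ref{thm:Lacey}, Tonelli's theorem, and Lemma~\ref{lem:square} with $\theta=\phi'$ and $m=0$.
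\end{proof}

\end{document}
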